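# A shorter construction of instanton Floer homology with Lagrangian boundary conditions

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction
2. The Chern–Simons functional
3. The Hessian
4. Index and coherent orientations
5. Exponential decay and compactness
6. Moduli spaces
7. Transversality
8. Gluing
9. Floer homology

## 1. Introduction

We give a shorter construction of the Floer homology groups which Salamon and Wehrheim [SW] associate to a 3-manifold with boundary and a Lagrangian boundary condition. These groups extend Floer's invariant of homology spheres [F] and were introduced as a step towards the Atiyah–Floer conjecture. An earlier theory, for nontrivial SO(3)-bundles and a different equation, is due to Fukaya [Fu].

Let $Y$ be a compact connected oriented 3-manifold with nonempty boundary $\Sigma$. All connections are on the trivial SU(2)-bundle, and $\mathfrak g=\mathfrak{su}(2)$ carries the inner product $-\operatorname{tr}(\xi\eta)$. Let $z\subset\Sigma$ contain one point of each component, and let $\mathcal G_z(\Sigma)$ be the gauge group based at $z$. We make the assumptions of [SW] on the boundary condition $\mathcal L\subset\mathcal A(\Sigma)$.

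**(L1)** $\mathcal L$ is a gauge invariant set of flat connections. It is the smooth part of a Banach submanifold of the $L^p$-connections, $p>2$, which is Lagrangian for the form $\int_\Sigma\langle\alpha\wedge\beta\rangle$.

**(L2)** $N=\mathcal L/\mathcal G_z(\Sigma)$ is compact and 2-connected.

**(L3)** The zero connection lies in $\mathcal A=\{A\in\mathcal A(Y): A|_\Sigma\in\mathcal L\}$ and is a nondegenerate critical point of the Chern–Simons functional. Its orbit is the only reducible critical orbit.

A metric $g$ and a holonomy perturbation $h$, with gradient $*X$, give the flow equation
$$\dot A+*(F_A+X(A))=0,\qquad A(s)\in\mathcal A. \tag{1.1}$$
The Floer complex is generated by the irreducible critical orbits, and $\partial$ counts flow lines of index one. The main results of [SW] say that $\partial^2=0$ and that the homology is independent of the choices. They appear below as Theorems 9.1 and 9.2.

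Our main observation is that the projections onto the tangent spaces of $\mathcal L$ differ by operators of order $-1$. It follows that every Hessian is orthogonally equivalent to the classical curl–grad–div operator, on one fixed domain, plus a bounded operator. This replaces the $L^p$-theory of the Hessian and the theory of varying domains in [SW, §3 and Appendix A], on which [DFL] also draws. There are four further simplifications.

- Index and orientability follow from excision in the interior. Spectral flow and the Gelfand–Robbin quotient are not needed.
- One linear inequality gives all exponential decay statements, also at the trivial connection.
- Perturbing near an end of a flow line removes the need for nonlinear or pointwise unique continuation.
- All gluing problems are made to have index zero, so no derivative in the gluing parameter is estimated.

**Remark 1.1 (Scope).** Theorem 9.1 holds for every regular perturbation, where regularity includes nondegeneracy of the trivial connection. Theorem 9.2 holds for all $Y$, $\mathcal L$, metrics and orientations. It assumes two conditions on the perturbation which are not listed in [SW], and to this extent it falls short of the wording there.

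**(P1)** The zero connection is nondegenerate for $th$, for $0\le t\le1$.

**(P2)** The supremum of $|h(A)-h(0)|$ over abelian $A\in\mathcal A$ is less than $\kappa/4$. The constant $\kappa\in[4\pi^2,\infty]$ is defined in Section 9.

Both hold for all small perturbations, and for perturbations of any size that vanish near the reducible connections.

Condition (P1) is implicit in [SW]. Remark 3.3(ii) there asserts that the Hessian of every $h$ vanishes at $0$. This fails for the trace of a holonomy, so we state a hypothesis.

Condition (P2) is empty for handlebody boundary conditions, where $\kappa=\infty$. In general we use it once, to exclude abelian solutions of negative index of the continuation equation. The compactness claims in the proof of [SW, Theorem 11.2] also need such solutions to be absent, but that proof does not discuss them. We do not know whether (P2) can be dropped; see also Remark 9.4.

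As in [SW], we take as given the local regularity and compactness theorems of Wehrheim and Mrowka–Wehrheim. We also use standard facts about holonomy perturbations and closed 4-manifolds. No result of [SW] is used.

The overall plan is that of [F, D2, SW]. From [SW] we borrow the trivialization of domains on a collar, pregluing by a change of time, and the induction over energy levels in Section 7. The transport of projections is Kato's [Ka], and conjugation on a collar is familiar for Dirac operators [BW]. Lemma 3.1 is close to the theory of self-adjoint curl operators [HKT]. Excision for orientations is Donaldson's [D1], and its proof by a rotation is known from relative index theory [Bu]. The three-interval argument goes back to Simon [Si], and Lemma 3.5 uses the method of Agmon and Nirenberg [AN].

**Notation.** $H^k$ is the Sobolev space $W^{k,2}$, and unmarked norms are $L^2$-norms. The orbit of $A$ is $[A]$, and points of $[0]$ are called trivial. Connections on $\mathbb R\times Y$ are written $\mathbb A=A+\Psi\,ds$. Smooth solutions are taken in temporal gauge, $\Psi=0$, unless stated otherwise.

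## 2. The Chern–Simons functional

The 1-form $\alpha\mapsto\int_Y\langle F_A\wedge\alpha\rangle$ is closed on $\mathcal A$ because $\mathcal L$ is isotropic. It vanishes along gauge orbits because $F_A|_\Sigma=0$. We write $\mathcal{CS}$ for a local primitive and
$$\mathcal E(\mathbb A)=-\int_{\mathbb R}\int_Y\langle F_A\wedge\dot A\rangle\,ds$$
for its drop along a curve. This number is invariant under homotopies whose endpoints move in gauge orbits.

### Perturbations

Take embeddings $S^1\times\mathbb D\to\operatorname{int}Y$ which agree near $\{0\}\times\mathbb D$. Let $\rho(b,A)\in\mathrm{SU}(2)^m$ be the holonomies along the loops labelled by $b\in\mathbb D$. A *perturbation* is a finite sum of functions
$$h(A)=\int_{\mathbb D}f(b,\rho(b,A))\,d^2b,$$
where $f$ is smooth, conjugation invariant and zero near $\partial\mathbb D$. Write $dh(A)\alpha=\int_Y\langle X(A)\wedge\alpha\rangle$. The following facts do not involve the boundary; see [D2, §5.5] and [KM, §3].

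**(H1)** $X$ is gauge equivariant, uniformly bounded and supported in the solid tori. For $k\ge3$ it is smooth on the $H^k$-connections over $Y$ and over finite cylinders, with derivatives bounded on bounded sets. The operator $*dX(A)$ is symmetric and extends to $H^l$ for $0\le l\le k$, smoothly in $A$.

**(H2)** Let $A$ be irreducible, let $C$ be a compact set of orbits other than $[A]$, and let $V$ be a finite dimensional space of 1-forms with $V\cap\operatorname{im}d_A=0$. For suitable loops, the map $\rho(0,\cdot)$ to $\mathrm{SU}(2)^m/\mathrm{SU}(2)$ sends $A$ to an irreducible tuple outside the image of $C$, and its derivative is injective on $V$.

Put $\operatorname{Hess}_A=*(d_A+dX(A))$. This operator is symmetric on $T_A\mathcal A$. A critical point $x$ of $\mathcal{CS}+h$ is *nondegenerate* if the kernel of $\operatorname{Hess}_x$ on $T_x\mathcal A$ is $\operatorname{im}d_x$.

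### Solutions

Fix a collar $[0,1)\times\Sigma$ with coordinate $t$. Call a metric *normal* if it has the form $dt^2+g_t$ for small $t$. By uniqueness of collars, every metric becomes normal under a diffeomorphism that fixes $\Sigma$ pointwise. Such a diffeomorphism identifies the Floer complexes. We choose one for each metric and from now on consider only normal metrics. They form a convex set.

We use (1.1) with three kinds of *data*:

**(a)** a constant pair $(g,h)$;

**(b)** a *continuation* $(g_s,h_s)$, constant near each end of $\mathbb R$;

**(c)** a *homotopy* of continuations with fixed ends and parameter $r\in[0,1]$.

Each family or convergent sequence of data uses finitely many loops, and its metrics are normal on a common collar. In a general gauge, $\dot A$ is replaced by $\dot A-d_A\Psi$. Then (1.1) is the perturbed anti-self-duality equation for $ds^2+g_s$. The *energy* of a solution is $\int\|\dot A\|^2ds$.

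**Theorem 2.1** (Uhlenbeck, Wehrheim, Mrowka–Wehrheim). *Let $I$ be an open interval.*

*(i) Every $H^3_{\rm loc}$-solution on $I\times Y$ is gauge equivalent to a smooth one.*

*(ii) Let $\mathbb A_\nu$ be solutions of bounded energy for smoothly convergent data. There are a finite set $Z\subset I$ and a smooth solution $\mathbb A$ on $I\times Y$ such that a subsequence converges to $\mathbb A$, modulo gauge, in $C^\infty_{\rm loc}$ over $I\setminus Z$. At each time in $Z$ at least $\hbar$ of energy concentrates, where $\hbar>0$ does not depend on the solutions.*

Near the boundary the perturbation vanishes. There the theorem is [W2, Theorems A and B] and [W3, Theorems 1.2 and 1.5], extended to general $\mathcal L$ in [MW, Theorem 6.1]. For the interior see [Kr, §3] and [KM, §3.5], and for the patching of gauges see [DK, §4.4]. We speak of *bubbling* if $Z\neq\emptyset$. Applied to constant solutions, the theorem shows that the set of critical orbits is compact.

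### The Lagrangian

A family of operators has *order $m$* if it is a smooth family of bounded operators $H^{k+m}\to H^k$ whenever $k,k+m\ge0$. A family of order zero on $\Sigma$, parametrized by $(s,t)$, is then locally bounded on the Sobolev spaces of the product.

By [W1, Lemma 4.3], $N$ is a manifold and $\mathcal L\to N$ is a principal $\mathcal G_z(\Sigma)$-bundle with smooth local sections. Choose a metric on $N$ and, by a partition of unity, a connection on this bundle. For $B\in\mathcal L$ and $v\in T_{[B]}N$, let $\sigma_B(v)$ be the endpoint of the horizontal lift from $B$ of the geodesic with velocity $v$. Define
$$S_B:\Omega^0(\Sigma,\mathfrak g)\oplus T_{[B]}N\to\Omega^1(\Sigma,\mathfrak g),\qquad S_B(\xi,v)=d_B\xi+d\sigma_B(0)v .$$
Its image is $T_B\mathcal L$, and it maps $\{\xi|_z=0\}$ bijectively onto this image. So its kernel has constant dimension $3|z|$. Given a metric on $\Sigma$, let $\pi_B$ be the orthogonal projection onto the kernel, and put
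$$G_B=(S_B^*S_B+\pi_B)^{-1}S_B^*,\qquad \Pi_B=S_BG_B .$$
Thus $\Pi_B$ is the orthogonal projection onto $T_B\mathcal L$.

**Lemma 2.2.** *Along smooth families of connections and metrics, $G_B$ has order $-1$ and $*\Pi_B=(1-\Pi_B)*$. The derivative of $\Pi_B$ with respect to $B$ has order $-1$.*

*Proof.* By constant rank, $\pi_B$ is a smooth family of smoothing operators. The operator $S_B^*S_B+\pi_B$ is injective and equals $d_B^*d_B$ up to terms of finite rank. Hence it has an inverse of order $-2$, and $G_B$ has order $-1$. The derivative of $S_B$ has order $0$, and that of $S_B^*S_B$ has order $1$. So every term in the derivative of $\Pi_B$ has order $-1$. The remaining identity says that $*T_B\mathcal L$ is the orthogonal complement of $T_B\mathcal L$, which is the Lagrangian condition. ∎

For $(\xi,v)=G_B\beta$ define
$$q_B(\beta)=(e^\xi)^*\sigma_B(v)-B-\Pi_B\beta .$$
Let $\mathbb A$ be a connection with $A(s)\in\mathcal A$ which is bounded with all derivatives. For a 1-form $a$ on $\mathbb R\times Y$, with $\Sigma$-component $\beta$ on the collar, put
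$$\Theta_{\mathbb A}(a)=\mathbb A+a+\chi(t)\,q_{A(s)|_\Sigma}(\beta(s,t)).$$
Here $\chi$ is a cutoff function with small support which equals $1$ near $t=0$.

**Lemma 2.3.** *The map $\Theta_{\mathbb A}:H^3\to\mathbb A+H^3$ is smooth near $0$, and its derivative at $0$ is the identity. For small $a$, the connection $\Theta_{\mathbb A}(a)$ has boundary values in $\mathcal L$ if and only if $a(s)|_\Sigma\in T_{A(s)|_\Sigma}\mathcal L$ for all $s$. The radius and the $C^2$-bounds depend only on the bounds for $\mathbb A$. The same holds with exponentially growing weights, and for the corresponding map $\Theta_A$ over $Y$.*

*Proof.* The map $\beta\mapsto(\xi,d\xi,v)$ has order zero. The form $q_B(\beta)$ is a pointwise smooth function of $(\xi,d\xi,v)$ which vanishes to second order at $0$. Since $H^3\subset C^0$, this gives smoothness and the bounds. On $L^p(\Sigma)$, the map $\beta\mapsto B+\beta+q_B(\beta)$ has derivative the identity and sends $T_B\mathcal L$ into $\mathcal L$. It is therefore a submanifold chart, on a ball of uniform size when $B$ ranges over a compact set. ∎

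## 3. The Hessian

For $A\in\mathcal A$ consider the operators
$$\mathcal H_A(\alpha,\varphi)=(\operatorname{Hess}_A\alpha-d_A\varphi,\,-d_A^*\alpha),\qquad \widehat{\mathcal H}_A=\mathcal H_A+\operatorname{diag}(0,1)$$
with domain
$$W_A=\{(\alpha,\varphi)\in H^1:\ *\alpha|_\Sigma=0,\ \alpha|_\Sigma\in T_{A|_\Sigma}\mathcal L\}.$$
They are symmetric by Green's formula. Let $K_g(\alpha,\varphi)=(*d\alpha-d\varphi,-d^*\alpha)$, with domain $W_0$. This domain is the same for all normal metrics.

**Lemma 3.1.** *$K_g$ is self-adjoint. If $\zeta\in W_0$ and $K_g\zeta\in H^k$, then $\zeta\in H^{k+1}$ and $\|\zeta\|_{H^{k+1}}\le C(\|K_g\zeta\|_{H^k}+\|\zeta\|)$.*

*Proof.* We use two facts from classical Hodge theory [Fr, Sc]. First, the orthogonal projection of an $H^k$-form onto $\operatorname{im}d$ is $d\psi$ with $\psi\in H^{k+1}$. Second, if $\alpha\in L^2$ has $d\alpha,d^*\alpha\in H^k$ and $*\alpha|_\Sigma=0$ weakly, then $\alpha\in H^{k+1}$.

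Suppose $K_g^*(\alpha,\varphi)=(\gamma,\vartheta)\in H^k$, and let $d\psi$ be the projection of $\gamma$. Test against $(d\xi,0)$, where $\xi$ satisfies the Neumann condition. This gives $\langle\varphi+\psi,\Delta\xi\rangle=0$. So $\varphi+\psi$ is constant and $\varphi\in H^{k+1}$.

Testing against all $(0,\xi)$ gives $d^*\alpha=-\vartheta$ and the weak boundary condition. Testing in the interior gives $*d\alpha=\gamma+d\varphi$. Hence $\alpha\in H^{k+1}$. By Green's formula $\alpha|_\Sigma$ is symplectically orthogonal to $T_0\mathcal L$, so it lies in $T_0\mathcal L$. The estimate follows from the closed graph theorem. ∎

**Proposition 3.2.** *Let $A(s)\in\mathcal A$ and $(g_s,h_s)$ depend smoothly on $s$. There are $L^2(g_s)$-orthogonal operators $Q(s)$ of order zero on $Y$, acting only on $\alpha$, which map $W_0$ onto $W_{A(s)}$ and $T_0\mathcal A$ onto $T_{A(s)}\mathcal A$, such that*
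$$Q^{-1}\mathcal H_{A(s)}Q-K_{g_s}\quad\text{has order zero.}$$

*Proof.* Choose paths $B(s,\tau)$ in $\mathcal L$, $0\le\tau\le1$, from $0$ to $A(s)|_\Sigma$, smooth in both variables. Let $\Pi=\Pi_{B(s,\tau)}$, computed with the metric $g_{s,t}$ on $\Sigma$. Solve
$$\partial_\tau P=[\partial_\tau\Pi,\Pi]\,P,\qquad P|_{\tau=0}=1 .$$
Differentiating $\Pi^2=\Pi$ shows that $P^{-1}\Pi P$ is independent of $\tau$. So $P$ maps $T_0\mathcal L$ onto $T_{B(s,\tau)}\mathcal L$. The commutator is skew-adjoint. By Lemma 2.2 it commutes with $*$ and has order $-1$. Hence $P$ is orthogonal, commutes with $*$, and $P-1$ has order $-1$.

Let $Q$ act on the $\Sigma$-component of $\alpha$ at level $t$ by $P|_{\tau=\chi(t)}$. It maps the domains as required. On the collar write $\alpha=\beta+c\,dt$. Then
$$K_{g_s}=J\partial_t+K',\qquad J(\beta,c,\varphi)=(\pm*\beta,-\varphi,c),$$
where $K'$ has order one on $\Sigma$. Since $Q$ commutes with $J$,
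$$Q^{-1}K_{g_s}Q-K_{g_s}=Q^{-1}\bigl(J\,\partial_tQ+[K',Q-1]\bigr).$$
This has order zero, and so does the difference between the expressions $\mathcal H_A$ and $K_{g_s}$. ∎

We call $Q$ a *frame*. Nearby families have nearby frames. By the proposition, $\mathcal H_A$ is self-adjoint with compact resolvent and satisfies the estimate of Lemma 3.1.

**Corollary 3.3.** *Let $x$ be a nondegenerate critical point.*

*(i) $\mathcal H_x+\operatorname{diag}(0,c)$ is invertible for $c\ne0$, and $\ker\mathcal H_x=0\oplus\ker d_x$.*

*(ii) If $A\in\mathcal A$ is $H^3$-close to $x$ and in Coulomb gauge, that is $d_x^*(A-x)=0$ and $*(A-x)|_\Sigma=0$, then*
$$\|A-x\|_{H^3}\le C\|F_A+X(A)\|_{H^2}.$$
*In particular $[x]$ is an isolated critical orbit.*

*Proof.* The images of $\operatorname{Hess}_x$ and $d_x$ are orthogonal. So an element of the kernel in (i) satisfies $\operatorname{Hess}_x\alpha=0$, $d_x\varphi=0$ and $c\varphi=d_x^*\alpha$. Pairing the last equation with $\varphi$ gives $c\varphi=0$. Then $\alpha=0$ by nondegeneracy.

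For (ii), apply the inverse function theorem to the map $W_x\cap H^3\to H^2$ given by
$$(\alpha,\varphi)\mapsto\bigl(*(F_A+X(A))-d_A\varphi,\ \varphi-d_x^*(A-x)\bigr),\qquad A=\Theta_x(\alpha). \tag{3.1}$$
Its derivative at $0$ is $\widehat{\mathcal H}_x$. ∎

### The linearized operator

A *path* is a smooth connection $\mathbb A$ with $A(s)\in\mathcal A$, together with data of kind (a) or (b), which converges exponentially with all derivatives to nondegenerate critical points $A^\pm$. For $a=\alpha+\varphi\,ds$ put
$$L_{\mathbb A}a=\nabla_s\alpha+\operatorname{Hess}_A\alpha-d_A\varphi,\qquad \mathcal D_{\mathbb A}a=(L_{\mathbb A}a,-d_{\mathbb A}^*a),\qquad \widehat{\mathcal D}_{\mathbb A}a=\mathcal D_{\mathbb A}a+(0,\varphi).$$
These operators act on the space $\mathcal W^k$ of $H^k$-forms with values in $W_{A(s)}$. In a frame,
$$Q^{-1}\widehat{\mathcal D}_{\mathbb A}Q=\partial_s+K_{g_s}+R(s), \tag{3.2}$$
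where $R$ has order zero. We choose $B(s,\tau)$ to converge exponentially as $s\to\pm\infty$, so that $R$ converges as well.

**Proposition 3.4.** *(i) A weak $L^2$-solution of the boundary value problem $\widehat{\mathcal D}_{\mathbb A}\zeta\in H^k$ is locally in $\mathcal W^{k+1}$, with the usual elliptic estimate. The same holds for the formal adjoint.*

*(ii) $\widehat{\mathcal D}_{\mathbb A}:\mathcal W^{k+1}\to H^k$ is Fredholm. It is bijective if the path and the data are constant. If both limits are irreducible, the segment from $\mathcal D_{\mathbb A}$ to $\widehat{\mathcal D}_{\mathbb A}$ consists of Fredholm operators.*

*Proof.* Work with (3.2). If $M$ is an invertible self-adjoint operator with domain $W_0$, the Fourier transform in $s$ shows that $\pm\partial_s+M:\mathcal W^1\to L^2$ is bijective.

For (i), cut $\zeta$ off to a short interval around $s_0$ and move $R\zeta$ to the right hand side. Make $g_s$ constant outside an interval of twice the length, and choose $c$ with $K_{g_{s_0}}+c$ invertible. The operator $\partial_s+K_{g_s}+c$ and its formal adjoint are then close to bijections $\mathcal W^1\to L^2$. Here the term of the adjoint containing $\partial_sg_s$ is small because it is bounded and has short support. Bijectivity of the first operator gives a strong solution, and bijectivity of the second shows that it equals $\zeta$. The domain is fixed, so difference quotients in $s$ and Lemma 3.1 give higher regularity.

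For (ii), the limit operators are bijective by Corollary 3.3. With (i) this gives
$$\|\zeta\|_{H^1}\le C\bigl(\|\widehat{\mathcal D}_{\mathbb A}\zeta\|+\|\zeta\|_{L^2([-T,T]\times Y)}\bigr)$$
for some $T$, and the same for the adjoint, whose kernel is the cokernel by (i). For irreducible limits the argument applies along the whole segment. ∎

We write $i(\mathbb A)=\operatorname{index}\widehat{\mathcal D}_{\mathbb A}$ and $\det\mathbb A=\det\widehat{\mathcal D}_{\mathbb A}$. For irreducible limits these are also the index and determinant line of $\mathcal D_{\mathbb A}$.

**Lemma 3.5.** *Let $\alpha(s)\in T_{A(s)}\mathcal A$ be smooth and satisfy $\|\dot\alpha\pm*d_A\alpha\|\le C\|\alpha\|$, locally uniformly in $s$. If $\alpha$ vanishes at one time, then it vanishes identically.*

*Proof.* Take the plus sign. In a frame, $\alpha(s)\in T_0\mathcal A$ and $\|\dot\alpha+*d\alpha\|\le C\|\alpha\|$. The form $\int_Y\langle d\alpha\wedge\alpha'\rangle$ is symmetric on $T_0\mathcal A$ and independent of the metric. Where $\alpha\neq0$, put
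$$\theta=\frac{\langle*d\alpha,\alpha\rangle}{\|\alpha\|^2},\qquad u=\frac{\|{*d\alpha}-\theta\alpha\|}{\|\alpha\|}.$$
Then
$$\dot\theta\le\frac{2\langle*d\alpha-\theta\alpha,\dot\alpha\rangle}{\|\alpha\|^2}+C|\theta|\le-2u^2+Cu+C|\theta|\le C'(1+|\theta|).$$
So $\theta$ stays bounded above for finite forward time. Since $\partial_s\log\|\alpha\|\ge-\theta-C$, the form $\alpha$ cannot reach zero in forward time. The minus sign is treated by replacing $*d$ with $-*d$, and backward time by reversing $s$. ∎

## 4. Index and coherent orientations

Let $\mathbb A^1,\mathbb A^2$ be paths such that the first ends where the second begins. Their *catenation* $\mathbb A^1\#_T\mathbb A^2$ equals $\mathbb A^1(s+T)$ for $s\le-T/2$ and $\mathbb A^2(s-T)$ for $s\ge T/2$. In between, it runs through each remaining tail in unit time, with $\Psi$ cut off, and otherwise rests at the common limit. It is smooth by exponential convergence.

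We recall linear gluing in the form needed later. A *bordering* of a Fredholm operator $D$ is a bijective operator
$$(\zeta,u)\mapsto(D\zeta+\iota u,\ \tau\zeta),$$
where $u$ and $\tau\zeta$ lie in finite dimensional spaces $U$ and $V$, and $\iota,\tau$ have compact support in $s$. It gives $\operatorname{index}D=\dim V-\dim U$ and $\det D\cong\det V\otimes\det U^*$.

Choose borderings for $\mathbb A^1$ and $\mathbb A^2$. They remain bijective when the tails are shortened as above. Let $G_1,G_2$ be the translated inverses, and use both borderings on the catenation. Take $\chi_1^2+\chi_2^2=1$, where the $\chi_m(s)$ vary only on $[-T/4,T/4]$ and have derivatives $O(1/T)$. Functions of $s$ preserve the boundary conditions. Hence
$$\chi_1G_1\chi_1+\chi_2G_2\chi_2 \tag{4.1}$$
is a two-sided inverse up to $O(1/T)$. So the bordered operator of the catenation has a uniformly bounded inverse for large $T$.

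It follows that $i$ is additive. We also obtain the usual catenation $o\#o'$ of orientations, which is associative and continuous in families.

Homotopies of paths may move the limits within their orbits and may change the data on compact intervals. Fix a metric $g_0$. A *cap* of a nondegenerate critical point $x$ is a path from $x$ to a trivial connection whose data end at $(g_0,0)$.

**Theorem 4.1.** *(i) If two paths have the same end data and gauge equivalent limits, then*
$$i(\mathbb A)-i(\mathbb A')=\frac2{\pi^2}\bigl(\mathcal E(\mathbb A)-\mathcal E(\mathbb A')\bigr)\in8\mathbb Z .$$
*Every multiple of $8$ occurs, and the paths are homotopic if the difference is zero.*

*(ii) The determinant line is orientable over the space of caps of $x$.*

*Proof.* Let $\mathcal C$ be the space of caps of $0$ with constant data $(g_0,0)$.

**Step 1.** *A family in $\mathcal C$, with parameter $p$ in a point or a circle, can be deformed so that $\Psi_p=0$, $A_p$ vanishes for $s\le-1$ and near $\Sigma$, and $A_p(s)=u_p^*0$ for $s\ge1$, with $u_p=1$ near $\Sigma$.*

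We may assume that $\Psi_p=0$ and that $A_p$ is constant for $\pm s\ge1$. Write $A_p(1)=u_p^*0$, with $u_p=1$ at one point of $z$. The families $v_p(s)\in\mathcal G(Y)$, $|s|\le1$, with $v_p(-1)=1$ form a contractible group. So applying one of them slice by slice does not change the homotopy class. Since SU(2) is simply connected, we can thereby arrange $u_p|_z=1$.

By (L2), the induced family of loops in $N$ is null-homotopic relative to $s=\pm1$. Lift this homotopy through the fibrations $\mathcal A\to\mathcal L\to N$, keeping the ends fixed. Now $A_p(s)|_\Sigma=w_p(s)^*0$ with $w_p(s)\in\mathcal G_z(\Sigma)$, $w_p(-1)=1$ and $w_p(1)=u_p|_\Sigma$.

By homotopy extension, $w$ extends over $Y$ with $w_p(-1)=1$. After applying its inverse we have $A_p(s)|_\Sigma=0$ and $u_p|_\Sigma=1$. Finally, pull back by a map $Y\to Y$ which projects a thin collar onto $\Sigma$ and is homotopic to the identity relative to $\Sigma$.

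**Step 2.** *The theorem holds in $\mathcal C$.*

Outside a compact set $C\subset\mathbb R\times\operatorname{int}Y$, the connections of Step 1 are trivialized by $u_p$ for $s\ge1$ and by $1$ elsewhere. Embed a neighbourhood $U$ of $C$ isometrically in a closed oriented 4-manifold $M$. The connections extend trivially to bundles over $M$, and the Chern–Weil formula gives $\mathcal E=4\pi^2c_2$, where $c_2=\pm\deg u_p$. By Hopf's theorem the degree classifies $u_p$ relative to $\Sigma$, and the paths of Step 1 with given $u_p$ form a convex set. So $\mathcal E/4\pi^2$ is a bijection $\pi_0(\mathcal C)\to\mathbb Z$.

Let $\mathcal D^M$ denote the anti-self-duality operators on $M$. Choose a function $\psi$ supported in $U$ and equal to $\pi/2$ near $C$. The rotation
$$\begin{pmatrix}\cos\psi&-\sin\psi\\ \sin\psi&\cos\psi\end{pmatrix}$$
conjugates $\widehat{\mathcal D}_{\mathbb A_p}\oplus\mathcal D^M_0$ to $\widehat{\mathcal D}_0\oplus\mathcal D^M_{\mathbb A_p}$, up to a compactly supported operator of order zero. This error is compact, and $\widehat{\mathcal D}_0$ is bijective. The index formula on $M$ therefore gives $i(\mathbb A_p)=8c_2$. By Donaldson's theorem [D1], the determinant line of $\mathcal D^M$ is orientable over every circle of SU(2)-bundles with connection. So $\det$ is orientable over $\mathcal C$.

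**Step 3.** *The general case.*

The space $\mathcal A$ is connected and the data form a convex set. So catenation with a fixed path from $x$ to $0$ is a homotopy equivalence from $\mathcal C$ to the caps of $x$. Linear gluing gives (ii), and (i) for caps.

The group $\mathcal G(Y)$ is connected, since $Y$ retracts to a 2-complex. In (i) we may thus assume that the limits agree. Attach to both paths a path $\mathbb B$ from $A^+$ to $0$. The formula follows, and all values occur. If the difference is zero, the two caps are homotopic, and their endpoint traces a loop $u_\tau^*0$ for a based loop $u_\tau$ in $\mathcal G(Y)$. The homotopy $u_\tau^*\mathbb B$ carries this loop to $u_\tau^*A^+$. Hence $\mathbb A$ and $\mathbb A'$ differ only by a loop in the orbit of $A^+$. ∎

If $x$ is irreducible, the caps of all points of $[x]$ form the product of $\mathcal G(Y)/\{\pm1\}$ with the caps of $x$. The determinant line is orientable over this space too, by gauge equivariance. We call a component of it a *lift* $\tilde x$, and put $\mu(\tilde x)=i(\text{cap})-3$. The lifts of $[x]$ correspond bijectively, under $\mu$, to one residue class modulo $8$.

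A path $\mathbb A$ from $[x]$ to $[y]$ and a lift $\tilde y$ determine a lift $\tilde x$, with $i(\mathbb A)=\mu(\tilde x)-\mu(\tilde y)$. Orientations $o_{\tilde x},o_{\tilde y}$ of the determinant line over these lifts determine an orientation of $\det\mathbb A$ by
$$o_{\mathbb A}\#o_{\tilde y}=o_{\tilde x}. \tag{4.2}$$
This rule is continuous and compatible with catenation.

A *coherent orientation* for constant data is a continuous orientation of $\det\mathbb A$, for all paths with irreducible limits, which is compatible with catenation. The systems of [SW, Definition 10.1] are of this kind. We do not need their other axioms.

**Corollary 4.2.** *Coherent orientations exist, and each satisfies (4.2) for a suitable choice of the $o_{\tilde x}$.*

*Proof.* Given a coherent orientation, fix one $\tilde y$ and $o_{\tilde y}$, and define the other $o_{\tilde x}$ by (4.2). The choice of path does not matter, by Theorem 4.1(i). Associativity gives (4.2) for all pairs.

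For existence, fix an oriented path $\mathbb B$ from $0$ to $0$ of index $8$. Choose $o_{\tilde x}$ for one lift of each orbit. Relate consecutive lifts by attaching $u^*\mathbb B$ to caps that end at $u^*0$. This is well defined because $u$ is unique up to the connected group SU(2). By associativity, (4.2) is then independent of the lift $\tilde y$. ∎

## 5. Exponential decay and compactness

From now on, unless stated otherwise, the data at the ends are *nondegenerate*. This means that all critical points are nondegenerate and all nontrivial ones are irreducible. There are then finitely many critical orbits.

**Lemma 5.1.** *For constant data there is a $T_0>0$ with the following property. Let $I_0,\dots,I_n$ be consecutive intervals of length $T_0$. Suppose that on any three consecutive ones, $A(s)$ is sufficiently $C^\infty$-close to a constant critical point, after a constant gauge transformation. If $\zeta(s)\in W_{A(s)}$ solves $\dot\zeta\pm\widehat{\mathcal H}_A\zeta=0$, then $e_m=\int_{I_m}\|\zeta\|^2$ satisfies*
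$$e_m\le4^{-m}e_0+4^{m-n}e_n .$$

*Proof.* Choose $T_0$ with $\|\widehat{\mathcal H}_x^{-1}\|\le T_0/10$ for all critical points $x$. For compactly supported $\xi$,
$$\|(\partial_s\pm\widehat{\mathcal H}_x)\xi\|^2=\|\dot\xi\|^2+\|\widehat{\mathcal H}_x\xi\|^2\ge(10/T_0)^2\|\xi\|^2 .$$
In frames, replacing $x$ by $A(s)$ changes the operator by a small bounded operator. Hence $\|\xi\|\le(T_0/5)\|(\partial_s\pm\widehat{\mathcal H}_A)\xi\|$ for $\xi$ supported in three consecutive intervals. Apply this to $\zeta$ times the piecewise linear cutoff which equals $1$ on the middle interval. This gives $25e_m\le e_{m-1}+e_{m+1}$. The asserted bound satisfies the reverse inequality, so the difference cannot have a positive maximum. ∎

**Proposition 5.2.** *There are constants $\varepsilon,\lambda,C_k>0$, locally uniform in the constant data, with the following property. A solution on $[a,b]$ with energy at most $\varepsilon$ on each unit interval satisfies*
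$$|\nabla_{\mathbb A}^k\dot A|\le C_k\bigl(e^{-\lambda(s-a)}+e^{-\lambda(b-s)}\bigr),\qquad a+1\le s\le b-1 .$$

*Proof.* By Theorem 2.1 and an argument by contradiction, small $\varepsilon$ forces the closeness required in Lemma 5.1 away from the endpoints. The pair $\zeta=(\dot A,0)$ lies in $W_A$, because $*\dot A|_\Sigma=-F_A|_\Sigma=0$. Differentiating (1.1) and using $d_A^*\dot A=0$ gives $\dot\zeta+\widehat{\mathcal H}_A\zeta=0$. Now apply Lemma 5.1 and Proposition 3.4(i). ∎

Suppose also that $A(s_0)$ is bounded in $C^\infty(Y)$ at one time $s_0$. Then integration in $s$ and induction on $k$ give the same bounds for ordinary derivatives. In particular every finite energy solution is a path, and from now on *solution* means finite energy solution. Differentiating $\mathcal{CS}+h_s$ along it gives
$$\int\|\dot A\|^2ds=\mathcal E(\mathbb A)+h_-(A^-)-h_+(A^+)+\int(\partial_sh_s)(A(s))\,ds. \tag{5.1}$$
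We call $\mathcal E(\mathbb A)+h_-(A^-)-h_+(A^+)$ the *action*. By Theorem 4.1, an upper bound on the index bounds the energy and leaves only finitely many possible actions.

**Theorem 5.3.** *Let $\mathbb A_\nu$ be solutions with fixed limit orbits and fixed index $i$. Suppose that their data converge, or are catenations of two continuations with $T\to\infty$. For a subsequence there are times $s^1_\nu<\dots<s^l_\nu$, with diverging gaps, such that $\mathbb A_\nu(\cdot+s^m_\nu)$ converges as in Theorem 2.1 to a solution $\mathbb A^m$. The pieces $\mathbb A^m$ form a chain joining the given orbits, and the following holds.*

*(i) If bubbling occurs, then $\sum i(\mathbb A^m)\le i-8$.*

*(ii) Otherwise $\sum i(\mathbb A^m)=i$, the pieces of kind (a) are nonconstant, and*
$$|\nabla^k_{\mathbb A_\nu}\dot A_\nu|\le C_k\sum_me^{-\lambda|s-s_\nu^m|}. \tag{5.2}$$

*Proof.* Mark the intervals $[n,n+1]$ on which the energy exceeds $\varepsilon/2$, and those which carry a continuation. Their number is bounded. For a subsequence they fall into clusters of bounded diameter and diverging distance. Take $s^m_\nu$ in the $m$-th cluster and apply Theorem 2.1.

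Proposition 5.2 applies outside the clusters. So the energy and the $C^0$-length of $A_\nu$ on $[s^m_\nu+R,s^{m+1}_\nu-R]$ are $O(e^{-\lambda R})$, and likewise on the two tails. Hence the limits match up to gauge, and energy is lost only by bubbling. The last term in (5.1) converges by bounded convergence. Therefore $\sum\mathcal E(\mathbb A^m)\le\mathcal E(\mathbb A_\nu)$, with strict inequality exactly when bubbling occurs. Theorem 4.1 and additivity give the index statements. Smooth convergence near the clusters and Proposition 5.2 give (5.2). ∎

## 6. Moduli spaces

Let $w(s)>0$ equal $e^{\delta|s|}$ near the ends. Here $\delta>0$ is small, and $\delta=0$ is allowed if both limits are irreducible. Put $H^k_\delta=w^{-1}H^k$ and $d^{*,\delta}_{\mathbb A}=w^{-2}d_{\mathbb A}^*w^2$. On these spaces consider
$$\mathcal D_{\mathbb A,\delta}=(L_{\mathbb A},-d^{*,\delta}_{\mathbb A}).$$
Conjugation by $w$ turns it into $\mathcal D_{\mathbb A}+\operatorname{diag}(-\dot w/w,\dot w/w)$.

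By Corollary 3.3 its limits deform to $\widehat{\mathcal H}_{A^\pm}$ through invertible operators, except at a trivial limit $A^-$. There the eigenvalue $-\delta$ on the three parallel sections must cross zero. This contributes the index of $\partial_s+c(s)$ on $\mathbb R^3$, with $c$ going from negative to positive, which is $3$. So the index of $\mathcal D_{\mathbb A,\delta}$ is
$$j(\mathbb A)=\begin{cases}i(\mathbb A)+3&\text{if }A^-\text{ is trivial},\\ i(\mathbb A)&\text{otherwise.}\end{cases}$$
Let $n(\mathbb A)$ be the number of trivial limits. The *virtual dimension* $j-3n$ is the number called $\delta_f$ in [SW].

We have the inequality
$$\|w\xi\|\le C\|w\,d_{\mathbb A}\xi\|,\qquad \xi\in H^1_\delta. \tag{6.1}$$
For $\delta>0$ this is the one-dimensional weighted Poincaré inequality in $s$. For irreducible limits it holds slice by slice near the ends, and $\nabla_s\xi$ controls the remaining bounded interval. By the Lax–Milgram theorem, the inhomogeneous Neumann problem for $d^{*,\delta}_{\mathbb A}d_{\mathbb A}$ is therefore uniquely solvable.

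For a solution $\mathbb A$, let $\mathcal O(\mathbb A)$ be the orthogonal complement of $L_{\mathbb A}\mathcal W^1$ in $L^2$. A connection, or a curve of connections, is *abelian* if it takes values in a fixed line of $\mathfrak g$.

**Lemma 6.1.** *Let $\mathbb A$ be a solution.*

*(i) A nonzero $\eta\in\mathcal O(\mathbb A)$ is smooth and decays exponentially. For every $s$, the form $\eta(s)$ is nonzero and orthogonal to $\operatorname{im}d_{A(s)}$. The cokernel of $\mathcal D_{\mathbb A,\delta}$ is dual to $\mathcal O(\mathbb A)$.*

*(ii) Either all $A(s)$ are irreducible, or both limits are trivial and $\mathbb A$ is gauge equivalent to an abelian solution starting at $0$.*

*(iii) If all $A(s)$ are irreducible, then $\dim\ker\mathcal D_{\mathbb A,\delta}\ge3n$. For a nonconstant solution of kind (a) the bound is $3n+1$.*

*Proof.* (i) Since $L_{\mathbb A}d_{\mathbb A}=0$ and the Neumann problem is solvable, $\mathcal D_{\mathbb A,\delta}$ has the same cokernel as $L_{\mathbb A}$ on the weighted spaces. If $\eta\in wL^2$ annihilates the image of $L_{\mathbb A}$, then $(\eta,0)$ weakly solves the adjoint equation of $\widehat{\mathcal D}_{\mathbb A}$. So it is smooth, takes values in $W_A$, and satisfies $d_A^*\eta=0$. For small $\delta$, Lemma 5.1 with $n\to\infty$ shows that it decays exponentially. Lemma 3.5 shows that it vanishes at no time.

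(ii) Suppose $d_{A(s_0)}\xi=0$ with $\xi\ne0$. The form $\alpha=d_{A(s)}\xi$ solves $\dot\alpha+\operatorname{Hess}_A\alpha=0$, so it vanishes by Lemma 3.5. Both limits are then reducible, hence trivial. In a gauge with $A^-=0$, the section $\xi$ is constant and $A(s)$ takes values in $\mathbb R\xi$.

(iii) Let $\xi_0$ equal a parallel section of the limit near each trivial end, and vanish near the other ends. Solve the Neumann problem for $\xi\in H^2_\delta$ so that $d_{\mathbb A}(\xi_0+\xi)$ lies in the kernel. By irreducibility this gives $3n$ independent elements. For constant data, $\dot A$ is another element, orthogonal to these. ∎

For a path $\mathbb A$ and $\mathbb A'=\Theta_{\mathbb A}(a)$ define
$$\mathcal F_{\mathbb A}(a)=\Bigl(\dot A'-d_{A'}\Psi'+*(F_{A'}+X(A')),\ -d^{*,\delta}_{\mathbb A}(\mathbb A'-\mathbb A)\Bigr). \tag{6.2}$$
This is a smooth map from a ball in $w^{-1}\mathcal W^3$ to $H^2_\delta$, with derivative $\mathcal D_{\mathbb A,\delta}$ at $0$. Its zeros are gauge equivalent to smooth solutions, by Theorem 2.1(i). Conversely, the Neumann problem and the implicit function theorem put every nearby connection into Coulomb gauge. So every nearby solution is equivalent to a zero, by Lemma 2.3.

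For irreducible limits we take $\delta=0$. Then (6.1) shows, as usual, that the Coulomb slice meets nearby orbits only once. If $\mathcal O(\mathbb A)=0$, the moduli space near $[\mathbb A]$ is thus a manifold of dimension $i(\mathbb A)$, oriented by $\det\mathbb A$.

If the data depend on finitely many parameters, the parametrized map is a submersion at a solution exactly when no nonzero $\eta\in\mathcal O(\mathbb A)$ is orthogonal to all parameter derivatives of the equation. By separability, countably many of these local models cover all solutions. So Sard's theorem applies.

## 7. Transversality

**Definition 7.1.** A solution is *relevant* if, according to the kind of data,

**(a)** it is nonconstant, has an irreducible limit, and has virtual dimension at most $7$;

**(b)** $j\le2$;

**(c)** $j\le1$.

It is *regular* if $\mathcal O(\mathbb A)=0$. In case (c) we only ask that no nonzero $\eta\in\mathcal O(\mathbb A)$ be orthogonal to the $r$-derivative of the equation. The data are *regular* if all relevant solutions are regular and, in cases (b) and (c), the end data are regular. Data of kind (b) or (c) are *tame* if all abelian solutions have $i\ge0$.

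By Lemma 6.1(i), case (a) is [SW, Definition 8.2], with the trivial connection nondegenerate. For tame data an abelian solution has $j\ge3$, so it is not relevant.

Call a solution *good* if it is regular or not relevant. Lemma 6.1(iii) gives the following bounds for good solutions, assuming tameness in cases (b) and (c).

| Kind | Any limits | $A^-$ irreducible, $A^+$ trivial |
|---|---|---|
| (a), nonconstant | $i\ge1$ | $i\ge4$ |
| (b) | $i\ge0$ | $i\ge3$ |
| (c) | $i\ge-1$ | $i\ge2$ |

Indeed, a regular relevant solution has $j\ge3n+1$, $j\ge3n$ or $j\ge3n-1$ in the three cases. For the other solutions the bounds follow from Definition 7.1, except in case (a) with two trivial limits. Such a solution, if nonconstant, has $i\ge8$ by (5.1) and Theorem 4.1. Constant solutions of kind (a) have $i=0$.

**Lemma 7.2.** *In Theorem 5.3, suppose that the $\mathbb A_\nu$ are relevant, that all pieces are good, and that the limit data of kind (b) or (c) are tame. Then there is no bubbling, all pieces are regular, and $\mathbb A_\nu$ is regular for large $\nu$. If $j(\mathbb A_\nu)\le2$, no piece has a trivial limit.*

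*Proof.* Suppose $j\le2$ in case (a) or (b). All pieces have $i\ge0$. Bubbling, a trivial first limit, or a piece from an irreducible to a trivial connection would each force $j\ge3$. So all limits are irreducible and all pieces are relevant. In case (c), the bounds for one piece and the bound on $j$ both drop by one, with the same conclusion.

Now consider case (a) in general. If the last limit is irreducible, then $i\le7$. Otherwise $i\le10$, and some piece runs from an irreducible to a trivial connection. That piece has $i\ge4$ and virtual dimension at most $7$, and it leaves at most $6$ for the rest. In both cases there is no room for bubbling or for a nonconstant piece with two trivial limits, and all pieces are relevant.

Suppose that $\eta_\nu\in\mathcal O(\mathbb A_\nu)$ violates regularity for infinitely many $\nu$. Normalize it so that its largest $L^2$-norm on a unit interval is $1$, and translate that interval to $[0,1]$. Modulo gauge, a subsequence of $\mathbb A_\nu$ converges to a translate of a piece or to a constant solution. By Proposition 3.4(i), $\eta_\nu$ subconverges to a nonzero bounded solution $\eta$ of the adjoint equation. It decays by Lemma 5.1. If the limit is the piece of kind (c), then $\eta$ is orthogonal to the $r$-derivative, which has compact support. This contradicts the regularity of the pieces, or Proposition 3.4(ii) for a constant limit. ∎

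A perturbation is *free* if its functions $f$ are supported in the irreducible tuples. It then vanishes near all reducible connections.

**Theorem 7.3.** *(i) Suppose that $0$ is nondegenerate for $h$ and $[0]$ is the only reducible critical orbit. Then $(g,h+v)$ is regular for some arbitrarily small free $v$.*

*(ii) A tame continuation between regular data can be made regular by adding small free perturbations with compact support in $s$. The same holds for a tame homotopy between regular continuations, without change at $r=0,1$.*

*Proof.* **Step 1.** *In (i) we may assume that the data are nondegenerate.*

Modulo gauge, the pairs of an irreducible critical point $x$ and a unit vector $(\alpha,0)\in\ker\mathcal H_x$ form a compact set. By (H2) there is a finite dimensional space $V$ of free perturbations such that each pair has $dv(x)\alpha\ne0$ for some $v\in V$. By compactness this persists when $h$ is changed by a small element of $V$.

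Apply Sard's theorem to the maps (3.1) with parameter $v$. Their zeros are critical points with $\varphi=0$, because the gradient is orthogonal to $d_A\varphi$ and $A$ is irreducible. For a regular value $v$, these critical points are nondegenerate.

From now on an *allowed variation* in case (a) is a free perturbation that vanishes near the critical orbits. In cases (b) and (c) it is a sum of free perturbations times cutoff functions in $s$, or in $s$ and $r\in(0,1)$. Small allowed variations do not change the critical orbits, by compactness, nor the abelian solutions.

**Step 2.** *If $\eta$ violates the regularity of a relevant solution $\mathbb A$, then $\int dv(A(s))\eta(s)\,ds\neq0$ for some allowed variation $v$.*

In cases (b) and (c), fix any $s_0$. By Lemma 6.1 and (H2) there is a free $v$ with $dv(A(s_0))\eta(s_0)>0$. Cut it off near $s_0$ and, in case (c), near the given $r$, which lies in $(0,1)$ by hypothesis.

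In case (a), $\dot A$ never vanishes by Lemma 3.5, so no $A(s)$ is critical. We claim that for large $s_0$ the orbit $[A(s_0)]$ is visited only once. Otherwise $[A(s_\nu)]=[A(s'_\nu)]$ with $s_\nu\to\infty$ and $s'_\nu\ne s_\nu$. These orbits converge to $[A^+]$, so $|s'_\nu|\to\infty$. But $\mathcal{CS}+h$ is a function from orbits to $\mathbb R/4\pi^2\mathbb Z$, by Theorem 4.1. It decreases strictly along $A$, and it approaches its limit from above at $+\infty$ and from below at $-\infty$. So its values at $s_\nu$ and $s'_\nu$ differ for large $\nu$, which proves the claim.

The inner product $\langle\eta,\dot A\rangle$ is constant, since $\dot\eta=\operatorname{Hess}_A\eta$ and $\ddot A=-\operatorname{Hess}_A\dot A$. It tends to zero, so it vanishes. Thus $\eta(s_0)$ and $\dot A(s_0)$ are independent modulo $\operatorname{im}d_{A(s_0)}$.

By (H2), choose loops for which the derivative of $\rho=\rho(0,\cdot)$ is injective on their span. Then $\rho\circ A$ is an embedding near $s_0$. Add loops which separate $[A(s_0)]$ from the rest of the flow line and from the critical orbits. Take an invariant function supported near $\rho(A(s_0))$ whose derivative along $d\rho\,\eta(s)$ is nonnegative, and positive at $s_0$. Averaging it over a small disc in $\mathbb D$ gives $v$.

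**Step 3.** *Induction over the action.*

For all small variations, the actions of relevant solutions lie in one finite set. Let $c$ belong to this set, and assume that the relevant solutions of action less than $c$ are regular.

Consider nonregular relevant solutions $\mathbb A_\nu$ of action at most $c$, for variations tending to zero in a finite dimensional space. Suppose their limit involves bubbling or has several pieces. In case (a) every piece then has action less than $c$. In cases (b) and (c) the piece of that kind does, and the others belong to regular data. So all pieces are good, contrary to Lemma 7.2.

Hence $\mathbb A_\nu$ subconverges to a single solution. As in Lemma 7.2, the normalized forms $\eta_\nu$ subconverge to a form which violates its regularity. In particular, the pairs $(\mathbb A,\eta)$ of this type for the unvaried data form a compact set, modulo gauge and, in case (a), translation.

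By Step 2 there is a finite dimensional space $V$ of allowed variations such that none of these $\eta$ annihilates $V$. The same convergence shows that this remains true after a small variation in $V$, because the pairings involve only a compact time interval. By Sard's theorem, some small $v\in V$ makes all relevant solutions of action at most $c$ regular. Finitely many such steps prove the theorem. ∎

## 8. Gluing

In this section the data are regular, those of kinds (b) and (c) are tame, and all limits are irreducible. We fix lifts of the limits and orient paths by (4.2).

A solution is *rigid* if its index is $1$, $0$ or $-1$ in case (a), (b) or (c). In case (a) we add to (6.2) the *phase condition* that $(\mathcal{CS}+h)(A(0))$ keep its value. In case (c) we add the unknown $r$. In each case the linearization is then a bordering of $\mathcal D_{\mathbb A}$. It orients $\det\mathbb A$, with $\dot A$ counted as positive in case (a). Let $\operatorname{sign}\mathbb A=\pm1$ compare this orientation with $o_{\mathbb A}$.

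**Theorem 8.1.** *(i) There are finitely many rigid solutions, modulo gauge and, in case (a), translation.*

*(ii) Let $\mathcal M$ be the oriented 1-manifold of solutions between two given lifts, of index $2$ modulo translation in case (a), index $1$ in case (b), or index $0$ in case (c). It is the union of a compact set and finitely many half-lines, one for each chain $(\mathbb A^1,\mathbb A^2)$ of two rigid solutions. The boundary sign of this end is $\epsilon\operatorname{sign}\mathbb A^1\operatorname{sign}\mathbb A^2$, where $\epsilon$ depends only on the kinds of the two pieces. In case (b), the two orders give opposite values of $\epsilon$.*

*(iii) For large $T$, the catenation of two continuations is regular. Its rigid solutions correspond bijectively to chains of rigid solutions of the two continuations, and the signs multiply.*

The proof uses the following strengthening of Theorem 5.3.

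**Lemma 8.2.** *Let $\mathbb A_\nu$ converge without bubbling to a chain with irreducible limits. If the chain has one piece, the convergence holds in $H^3$ after gauge transformation and translation. If it has two pieces, then in the same sense*
$$\|\mathbb A_\nu-\mathbb A^1\#_{T_\nu}\mathbb A^2\|_{H^3}\to0,\qquad 2T_\nu=s^2_\nu-s^1_\nu .$$

*Proof.* Take two pieces with common limit $y$, and translate so that the two times are $\mp T_\nu$. After constant gauge transformations, $A_\nu(0)$ converges smoothly to $y$ and is in Coulomb gauge. Then (5.2) holds for ordinary derivatives. Corollary 3.3(ii) gives $\|A_\nu(0)-y\|_{H^3}\le Ce^{-\lambda T_\nu}$, and integration gives
$$\|A_\nu(s)-y\|_{H^3}\le Ce^{-\lambda(T_\nu-|s|)},\qquad |s|\le T_\nu .$$
The translates $A_\nu(\cdot\mp T_\nu)$ subconverge smoothly to solutions which are equivalent to the pieces and have the limit $y$. Since $y$ is irreducible, they equal the pieces.

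The outer limits $A^\pm_\nu$ converge to those of the chain and are gauge equivalent to them. Make them equal by gauge transformations which tend to the identity and vary only on unit intervals just outside $[-T_\nu,T_\nu]$. The difference from the catenation now tends to zero near $\pm T_\nu$, and it decays exponentially away from these times, uniformly in $\nu$. So it tends to zero in $H^3$. For one piece only this last step is needed. ∎

*Proof of Theorem 8.1.* **Step 1.** *Limits.*

By Lemma 7.2 there is no bubbling and no trivial limit, and the data in (iii) are regular for large $T$. Each additional piece of kind (a) uses at least one unit of index. So a sequence of rigid solutions subconverges to a single piece. Lemma 8.2 and the inverse function theorem now give (i). In (ii), a sequence subconverges in $\mathcal M$ or to a chain of two rigid solutions. In (iii), rigid solutions subconverge to such a chain as $T\to\infty$.

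**Step 2.** *For each such chain and large $T$, there is a solution $\Gamma(T)$ near $\mathbb A^1\#_T\mathbb A^2$ which satisfies, at $s=\mp T$, the phase conditions of the pieces of kind (a). It is unique up to gauge in an $H^3$-ball whose radius is independent of $T$.*

Consider (6.2) at the catenation, with these phase conditions and, in case (c), the unknown $r$. Its value at $0$ tends to zero by exponential decay. Its derivative has a uniformly bounded inverse, by the argument for (4.1). Its second derivative is uniformly bounded on a fixed ball, by Lemma 2.3 and (H1).

The contraction principle gives a unique zero in a fixed ball. This zero tends to $0$, and the linearization there is bijective. The constant in (6.1) is uniform in $T$, since the slicewise inequality holds outside two intervals of bounded length. So every solution in a fixed smaller ball is equivalent to a zero.

**Step 3.** *A sequence converging to the chain eventually consists of solutions $\Gamma(T)$.*

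Along a piece of kind (a), $\mathcal{CS}+h$ decreases strictly. So the phase conditions hold exactly after changing the times $s^m_\nu$ by $o(1)$. Now apply Lemma 8.2 and Step 2. Different chains give different solutions for large $T$, because $\Gamma(T)$ converges to its chain. This proves the bijection in (iii).

**Step 4.** *In (ii), $\Gamma$ embeds a half-line.*

Mark two times on a solution. For a piece of kind (b) or (c), take the origin of the data. For a piece of kind (a), take the time at which $\mathcal{CS}+h$, lifted to $\mathbb R$ from the adjacent end, has the prescribed value. This time is unique by monotonicity. Half the distance between the two marks is a $C^1$-function $\ell$ on an open subset of $\mathcal M$, and $\ell(\Gamma(T))=T$.

Bijectivity of the linearization in Step 2 says that $d\ell\ne0$ at $\Gamma(T)$. A nearby point with $\ell=T'$ lies in the uniqueness ball for $T'$, so it equals $\Gamma(T')$. Thus $\Gamma$ is locally the inverse of the coordinate $\ell$. By Steps 1 and 3, the complement of these open half-lines is compact.

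**Step 5.** *Signs.*

The bordered operators stay bijective between the catenation and $\Gamma(T)$. By the definition of $o\#o'$, the orientation at $\Gamma(T)$ is therefore $\operatorname{sign}\mathbb A^1\operatorname{sign}\mathbb A^2$ times the one given by the two borderings. This proves (iii).

In (ii), let $e_m$ be the kernel vector dual to the phase condition of $\mathbb A^m$, normalized to act on that condition as $\dot A^m$ does. Then $e_1$ increases $\ell$ and $e_2$ decreases it. In case (a), the borderings give the orientation $e_1\wedge e_2$, and translation is approximately $e_1+e_2$. In case (b) they give $e_1$ or $e_2$, according to the order of the pieces. In case (c) they give the same vectors up to a fixed sign for each order. This proves (ii). ∎

## 9. Floer homology

Let $(g,h)$ be regular and let $o$ be a coherent orientation. Let $\mathrm{CF}$ be the free abelian group on the irreducible critical orbits, graded by $\mu$ modulo $8$. Define
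$$\partial[x]=\sum_{[y]}\ \sum_{\mathbb A}\operatorname{sign}(\mathbb A)\,[y],$$
where $\mathbb A$ runs over the index one flow lines from $[x]$ to $[y]$, modulo gauge and translation.

**Theorem 9.1.** *Assume (L1–3). For every metric there are regular perturbations satisfying (P1) and (P2). Every regular pair admits coherent orientations. For every regular pair and every coherent orientation, $\partial$ is a finite sum and $\partial\circ\partial=0$.*

Write $\mathrm{HF}(Y,\mathcal L;g,h,o)$ for the homology.

**Theorem 9.2.** *For any two regular triples satisfying (P1) and (P2) there is a graded isomorphism*
$$\Phi^{\beta\alpha}:\mathrm{HF}(Y,\mathcal L;g^\alpha,h^\alpha,o^\alpha)\to\mathrm{HF}(Y,\mathcal L;g^\beta,h^\beta,o^\beta).$$
*These maps satisfy $\Phi^{\gamma\beta}\Phi^{\beta\alpha}=\Phi^{\gamma\alpha}$ and $\Phi^{\alpha\alpha}=\mathrm{id}$.*

The constant $\kappa$ in (P2) is the infimum of the nonzero values of $|\mathcal E|$ on abelian curves in $\mathcal A$ from $0$ to a trivial connection. It is $\infty$ if there are no such values. By Theorem 4.1, $\kappa\ge4\pi^2$.

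Suppose $\mathcal L$ consists of the flat connections that extend over a union of handlebodies. Then $\kappa=\infty$. Indeed, write an abelian curve as $a(s)\xi$ with $a(s)$ a real 1-form. The closed form $a(s)|_\Sigma$ has trivial holonomy on the meridians, so by continuity it has zero periods there. Such forms span an isotropic subspace. Hence $\mathcal E$ is the drop of $\frac12|\xi|^2\int_Ya\wedge da$, which vanishes at both ends.

*Proof of Theorem 9.1.* Apply Theorem 7.3(i) to $h=0$. The resulting perturbation is free, so it satisfies (P1) and (P2). Corollary 4.2 provides coherent orientations and writes any given one in the form (4.2). Finiteness is Theorem 8.1(i). By Theorem 8.1(ii), each coefficient of $\partial^2$ is, up to sign, the signed number of ends of an oriented 1-manifold without boundary. So it is zero. ∎

Let $\|h\|_{\rm ab}$ be the supremum in (P2). Call a continuation *short* if $\int\|\partial_sh_s\|_{\rm ab}\,ds<\kappa$. This condition is convex, and it is unaffected by free perturbations.

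**Lemma 9.3.** *A short continuation whose ends satisfy (P1) is tame.*

*Proof.* For an abelian solution starting at $0$, equation (5.1) gives
$$0\le\mathcal E(\mathbb A)+\int\bigl((\partial_sh_s)(A(s))-(\partial_sh_s)(0)\bigr)\,ds .$$
So $\mathcal E(\mathbb A)>-\kappa$, and hence $\mathcal E(\mathbb A)\ge0$. The constant path $0$ has index zero, because by (P1) its data can be deformed to $(g_0,0)$ with $0$ remaining nondegenerate at both ends. Theorem 4.1 now gives $i(\mathbb A)=2\mathcal E(\mathbb A)/\pi^2\ge0$. ∎

*Proof of Theorem 9.2.* For each triple fix orientations $o_{\tilde x}$ as in Corollary 4.2. The lifts generate a $\mathbb Z$-graded complex whose homology in degree $k$ is $\mathrm{HF}$ in degree $k$ modulo $8$. It suffices to construct the maps for these complexes and to use the degrees $0,\dots,7$.

By (P2), monotone linear interpolation between two triples has $\int\|\partial_sh_s\|_{\rm ab}\,ds<\kappa/2$. Make it regular by Lemma 9.3 and Theorem 7.3(ii). Let $\Phi^{\beta\alpha}$ count its rigid solutions with signs. This map preserves $\mu$. Counting the ends in Theorem 8.1(ii), case (b), gives $\partial\Phi^{\beta\alpha}=\Phi^{\beta\alpha}\partial$.

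Two regular short continuations with the same ends are joined by a linear homotopy of short ones. Make it regular, and let $K$ count its rigid solutions. The moduli spaces of index zero have boundary points at $r=0,1$ and the ends described in Theorem 8.1(ii). Hence
$$\Phi_1-\Phi_0=\pm\,\partial K\pm K\partial ,$$
and the two continuations induce the same map on homology.

The catenation of the continuations defining $\Phi^{\beta\alpha}$ and $\Phi^{\gamma\beta}$ is short. For large $T$ it is regular and its chain map is $\Phi^{\gamma\beta}\Phi^{\beta\alpha}$, by Theorem 8.1(iii). So this composition equals $\Phi^{\gamma\alpha}$ on homology.

Finally, a constant continuation is short and regular. Its rigid solutions are the constant ones, each with sign $+1$. Thus $\Phi^{\alpha\alpha}=\mathrm{id}$, and $\Phi^{\alpha\beta}$ is inverse to $\Phi^{\beta\alpha}$. ∎

**Remark 9.4.** The proof uses only that the continuations are short and that the constant path $0$ has index zero. Consider any smooth path of perturbations along which $0$ stays nondegenerate and $[0]$ stays the only reducible critical orbit. Subdivide it finely, and make the intermediate perturbations regular by Theorem 7.3(i). Consecutive ones are then joined by such continuations. So regular endpoints of the path have isomorphic Floer homology, whatever their size.
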